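# On the Optimal Speedup for Packet Scheduling with Adversarial Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Packet Scheduling with Adversarial Jamming, an online algorithm sends packets of various sizes over a channel on which an adversary may destroy the current transmission at any moment. Böhm, Jeż, Sgall and Veselý showed that the least speedup at which a deterministic algorithm can be 1-competitive lies between $\phi+1\approx2.618$ and $4$.

Our main result closes this gap: the least speedup is exactly $4$. We also give two algorithms for speeds below $4$. The first is randomized and is 1-competitive against an oblivious adversary at every speed above $3\sqrt6/2\approx3.674$. The second is deterministic and, together with a lower bound, shows that the optimal deterministic ratio at speed $4-\delta$ is $1+\exp(-\delta^{-1/2+o(1)})$. Finally, for packets released simultaneously, we raise the lower bound on the speedup from $\phi+1$ to $3$.

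## 1 Introduction

We consider the scheduling model of Fernández Anta et al. [1]. Packets are released over time and are sent, one at a time and without preemption, over a single channel. An adversary causes instantaneous *faults*. A fault destroys the transmission in progress. The algorithm notices this at once, and the packet has to be sent again from its beginning. The profit is the total size of the completed packets.

### 1.1 Competitive Analysis with Speedup

An algorithm with *speedup* $s\ge1$ needs time $x/s$ for a packet of size $x$. It is compared with an offline optimum OPT of speed 1. Let $L_{\rm ALG}$ and $L_{\rm OPT}$ be the two profits. The algorithm is *$R$-competitive* if
$$L_{\rm OPT}\le R\cdot L_{\rm ALG}+A$$
on every instance, where $A$ may depend on the set of packet sizes. For a randomized algorithm we use $\mathbb E[L_{\rm ALG}]$. The adversary is then *oblivious*, i.e., the instance is fixed in advance.

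### 1.2 Previous and Related Results

Without speedup, the optimal deterministic ratio is 3 [1, 7]. Speed 2 suffices for 1-competitiveness if there are two packet sizes [2], or if each size divides all the larger ones [7].

The closest work is by Böhm, Jeż, Sgall and Veselý [4]. Their algorithm PrudentGreedy (PG) is 1-competitive at speed 4 for arbitrary sizes [4, Theorem 4.1]. They also show that no deterministic algorithm is 1-competitive at a speed below $\phi+1$, even if all packets arrive at time 0 [4, Theorem 5.2]. For $s\in[2,4)$ they place the ratio of PG between $4/s$ and $1+2/s$. To our knowledge, these bounds have not been improved, and randomization against an oblivious adversary has not been studied for this problem.

We also draw on *online bidding*, where one submits bids until an unknown threshold is reached and pays their sum. Its optimal deterministic ratio is 4, and a randomly shifted geometric sequence does better. Chrobak et al. [5] give proofs of these folklore facts.

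### 1.3 Our Results

Our main result is that **no deterministic algorithm is 1-competitive at any speed $s<4$** (Theorem 5.1). Hence PG has the optimal speedup. On our instances the adversary's queue stays bounded and the algorithm's queue does not. So for minimizing the total size of pending packets, the optimal deterministic ratio jumps from infinity to 1 at $s=4$.

The upper bound of [4] can therefore be carried below speed 4 only by using randomization or by allowing a ratio above 1. We do both.

- A randomized algorithm is 1-competitive at every speed $s>3\sqrt6/2$ (Theorem 3.1). Thus randomization provably helps.
- The infimum $R^*(s)$ of deterministic ratios at speed $s$ satisfies, as $\delta\to0$,
$$\exp\Big(-O\Big(\frac{\log(1/\delta)}{\sqrt\delta}\Big)\Big)\le R^*(4-\delta)-1\le\exp\Big(-\Omega\Big(\frac1{\sqrt\delta}\Big)\Big)$$
(Theorems 4.1 and 5.3). In comparison, the ratio of PG is at least $1+\delta/4$, and the best upper bound known for $s<4$ exceeded $3/2$.

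Theorem 5.1 uses release times. For simultaneous releases we prove a lower bound of 3 on the speedup (Theorem 5.5).

We do not know whether this bound of 3, or the constant $3\sqrt6/2$, is tight. The constants in Theorem 4.1 are not optimized, and it is of interest only for very small $\delta$. Unlike PG, our algorithms know their speed and may idle while packets are pending.

Section 5 does not depend on the algorithms, and the short proof of the main result in Section 5.1 can be read first.

## 2 Algorithms, Preliminaries, Notations

The packet sizes are $\ell_1<\dots<\ell_k$. For a multiset $P$ of sizes, $\ell(P)$ is its sum and $P^{\ge x}$ is the submultiset of sizes at least $x$. We use the conventions of [4]. The schedule runs from time 0 to a horizon unknown to the algorithm. A packet that ends exactly at a fault is completed, and a new packet may start at that time.

### 2.1 Rounds and Plans

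Both algorithms have a parameter $H\ge\ell_k$ and divide time into consecutive *rounds*. A round ends at the next fault, at the horizon, or after $H$ time units, whichever comes first. It is *full* if its length is $H$, and *short* otherwise. The rounds depend only on the instance.

A size $x$ is *stocked* in a round if, at its start, the algorithm's pending packets of size $x$ have total size at least $sH$. We write $S$ for the set of stocked sizes.

*Position* $y$ means the time $y/s$ after the start of the round, so a packet of size $x$ occupies an interval of positions of length $x$. A *plan* places packets with sizes in $S$ into disjoint intervals of positions. The algorithm follows its plan, omitting packets that would end after position $sH$. It thus never runs out of a stocked size, and no transmission extends into the next round.

Let $Q_t$ be the multiset of sizes that the algorithm completes in round $t$. Let $P_t$ be the multiset of sizes of the successful transmissions that OPT starts in round $t$. The *span* $\tau$ of a round is its length if it is short, and $H+\ell_k$ if it is full. In both cases $\ell(P_t)\le\tau$.

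Let $d_x(t)$ be the number of copies of $x$ in $P_1,\dots,P_t$ minus the number in $Q_1,\dots,Q_t$. The packets in $P_1,\dots,P_{t-1}$ are released before round $t$, so
$$x\cdot d_x(t-1)<sH\qquad\text{if $x$ is not stocked in round $t$.}\tag{2.1}$$

### 2.2 Algorithm RandomSlots (RS)

The algorithm uses a randomly shifted geometric sequence, as in online bidding. A bid need not be a stocked size, so we treat it as a slot to be filled with packets.

> **Algorithm RandomSlots (RS).** At the start of each round:
>
> 1. Draw $U\in[0,1)$ uniformly and independently. Let $a_j=3^{j+U}$ for $j\in\mathbb Z$.
> 2. Let slot $j$ be the interval of positions $[a_j/2,\,3a_j/2)$.
> 3. Fill each slot from its beginning by repeatedly adding the largest stocked size that still fits. Follow the resulting plan.

The slots are disjoint, and slot $j$ has length $a_j$. Slots shorter than $\ell_1$ stay empty.

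## 3 RandomSlots with Speed below 4

**Theorem 3.1.** *Let $s=(1+\eta)\cdot3\sqrt6/2$ with $\eta>0$, and let $H=(1+1/\eta)\ell_k$. Then RS at speed $s$ is 1-competitive against an oblivious adversary.*

**Outline of the proof.** As in the local analysis of [4], we compare the two schedules on packets of size at least $\ell_i$. While $\ell_i$ is stocked, the algorithm's deficit on these packets has a negative drift. Otherwise (2.1) bounds it in terms of the deficit for $\ell_{i+1}$. We combine the two facts by a standard exponential-moment argument (cf. [6]).

### 3.1 A Single Round

**Lemma 3.2.** *If $x$ is stocked in a round $t$ of length $\lambda\ge x$, then, conditioned on the previous rounds, $\mathbb E[\ell(Q_t^{\ge x})]\ge(1+\eta)\lambda$.*

*Proof.* Scale so that $x=1$. Let $g(a)$ be the total size of the packets of size at least 1 that Step 3 puts in a slot of length $a$. It has two properties.

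- (i) $a-1<g(a)\le a$, and $g(a)\ge1$ for $a\ge1$. This holds because size 1 is stocked.
- (ii) $g(b)=g(a)$ for $b\in[g(a),a]$. Indeed, the packets counted in $g(a)$ still fit in the shorter slot, so they are chosen again.

We compare $g(a)$ with $\lfloor a\rfloor$ on $[1,3)$. Let $y=g(2)\in(1,2]$. By (ii), $g=y$ on $[y,2]$, and each $a>2$ has either $g(a)=y$ or $g(a)>2$. By (i), the first option is impossible for $a\ge y+1$.

Hence $g(a)-\lfloor a\rfloor$ equals $y-1$ on $[y,2)$, is at least $-(2-y)$ on $[2,y+1)$, and is nonnegative elsewhere in $[1,3)$. The gain and the possible loss both have area $(y-1)(2-y)$, and $1/a$ is larger on the gain. Therefore
$$\int_1^{\sqrt6}\frac{g(a)}a\,da\ge\int_1^{\sqrt6}\frac{\lfloor a\rfloor}a\,da=\ln2+2\ln\frac{\sqrt6}2=\ln3 .$$
For $a\ge\sqrt6$, property (i) gives $g(a)/a\ge(\sqrt6-1)/\sqrt6>(\ln3)/\sqrt6$. Thus for all $c\ge\sqrt6$,
$$\int_1^c\frac{g(a)}a\,da\ge\frac{c\ln3}{\sqrt6}.$$

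Slot $j$ ends within the round if $a_j\le c$, where $c=2s\lambda/3=\sqrt6(1+\eta)\lambda$. So
$$\mathbb E[\ell(Q_t^{\ge1})]\ge\mathbb E\sum_{j:\,a_j\le c}g(a_j)=\frac1{\ln3}\int_1^c\frac{g(a)}a\,da\ge(1+\eta)\lambda.\qquad\square$$

### 3.2 Summing over Rounds

*Proof of Theorem 3.1.* Let $D_i(t)=\sum_{j\ge i}\ell_j\,d_{\ell_j}(t)$, with $D_{k+1}=0$. Put $B=sH$. The increment
$$X=D_i(t)-D_i(t-1)=\ell(P_t^{\ge\ell_i})-\ell(Q_t^{\ge\ell_i})$$
satisfies $|X|\le B$. Let $\beta=\eta\ell_1/(2B^2)$ and $\gamma=(\beta B)^2$, and note that $\beta B<1$. We bound $m_i(t)=\mathbb E[e^{\beta D_i(t)}]$. The length $\lambda$ of round $t$ is not random, so we may distinguish two cases.

**Case (i): $\lambda<\ell_i$.** The round is short and $P_t^{\ge\ell_i}$ is empty. Thus $m_i(t)\le m_i(t-1)$.

**Case (ii): $\lambda\ge\ell_i$.** Condition on the previous rounds, and suppose first that $\ell_i$ is stocked. Lemma 3.2 gives $\mathbb E[X]\le-\eta\lambda$ in a short round, and $\mathbb E[X]\le\ell_k-\eta H=-\eta\ell_k$ in a full round. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get
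$$\mathbb E[e^{\beta X}]\le1-\beta\eta\ell_1+\beta^2B^2=1-\gamma .$$
If $\ell_i$ is not stocked, (2.1) gives $D_i(t)\le D_{i+1}(t-1)+2B$. Together,
$$m_i(t)\le(1-\gamma)\,m_i(t-1)+e^2\,m_{i+1}(t-1).$$

Induction on $t$ now gives $m_i(t)\le(e^2/\gamma)^{k+1-i}$ for all $i$. After the last round, $D_1=L_{\rm OPT}-L_{\rm RS}$. By Jensen's inequality,
$$L_{\rm OPT}-\mathbb E[L_{\rm RS}]\le\frac k\beta\ln\frac{e^2}\gamma.\qquad\square$$

*Remark.* RS need not know the sizes in advance. Start at the first release, and in each round define $H$ from the largest size released so far. The rounds are still not random. The proof applies, with the same $B$, to every round in which no new largest size appears. Each of the at most $k$ other rounds multiplies the bounds on $m_i$ by at most $e$.

## 4 Algorithm PG-BAL and its Analysis

In this section $s=4-\delta$ with $0<\delta\le10^{-4}$, and the packet sizes are known. We set
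$$H=3\ell_k,\qquad n=\Big\lfloor\frac1{45\sqrt\delta}\Big\rfloor,\qquad\rho=(3/4)^n .$$

**Theorem 4.1.** *The deterministic algorithm PG-BAL is $(1+\rho)$-competitive at speed $4-\delta$.*

**Intuition.** PG allows size $x$ once it has sent a total of $x$ in the current phase. We wait until $(1+\varepsilon)x$ instead. At speed $4-\delta$ this keeps up with OPT, provided that $\varepsilon$ grows by $3\delta$ whenever the position grows by a factor $3/2$. The growth can continue for $\Theta(1/\sqrt\delta)$ steps, and then $\varepsilon$ must be reset.

A reset may cause a loss on some sizes. We balance these losses by weighting the sizes according to the current deficits, as in Blackwell approachability [3] and max-weight scheduling [8]. A reset is harmless where the weights are nearly flat. If they are nowhere flat on a long range, they grow geometrically, so at the low end of the range they are negligible.

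### 4.1 Valuations and the Algorithm

For a function $v$ on the sizes, let $v(P)=\sum_{x\in P}v(x)$.

**Definition 1.** A function $v$ on the sizes is a *valuation* if, for every size $x$,

- $v(x)\le x$, and $v(x)$ is a nonnegative integer combination of sizes;
- $v(P)\le v(x)$ for every multiset $P$ with $\ell(P)\le x$.

Let $v^-(x)$ be the maximum of $v(P)$ over multisets $P$ of sizes smaller than $x$ with $\ell(P)\le x$, including the empty one. A valuation is *active* in a round if $v(x)=v^-(x)$ for every size $x\notin S$.

The set $\mathcal V$ of valuations is finite. It contains the identity and the zero function, and the latter is always active. Lowering one value $v(x)$ to $v^-(x)$ gives a valuation again.

Let $v^*(\tau)$ be the maximum of $v(P)$ over multisets $P$ of stocked sizes with $\ell(P)\le\tau$. If $v$ is active, we can repeatedly replace a size outside $S$ by smaller sizes of the same total value and no larger total size. So in a round $t$ of span $\tau$,
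$$v(P_t)\le v^*(\tau)\qquad\text{for every active }v.\tag{4.1}$$
Finally, let $w_v(y)=\max\{v(x)/x: x\in S,\ x\le y\}$, with $\max\emptyset=0$. This function is nondecreasing, is at most 1, and satisfies $v^*(\tau)\le\tau\,w_v(\tau)$.

> **Algorithm PG-BAL.** Keep a counter $C_v$ for each $v\in\mathcal V$, initially 0. In each round $t$:
>
> 1. Set the counters of inactive valuations to 0. Let $\mu$ be the probability vector proportional to the counters. If all counters are 0, concentrate $\mu$ on the zero function. Let $w=\sum_v\mu_vw_v$.
> 2. For $j\in\mathbb Z$ let $z_j=(3/2)^j$. Call $j$ a *reset* if $w(3z_j)\le\frac43w(z_j/100)+\rho$.
> 3. For $y\in[z_j,z_{j+1})$ let $\varepsilon(y)=\sqrt\delta+3\delta(j-j^*)$, where $j^*$ is the largest reset with $j^*\le j$. Let $\varepsilon(0)=\sqrt\delta$.
> 4. If $S=\emptyset$, stay idle. Otherwise follow this plan, which has no gaps: at position $y$, start the largest $x\in S$ with $(1+\varepsilon(y))x\le y$, or $\min S$ if there is none.
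> 5. When the round ends with span $\tau$, compute $X_v=v^*(\tau)-v(Q_t)-\rho\,\ell(Q_t)$ for each active $v$, and set $C_v:=\max\{0,C_v+X_v\}$.

**Lemma 4.2.** *Step 3 is well defined, and $\sqrt\delta\le\varepsilon(y)\le2\sqrt\delta\le0.02$.*

*Proof.* Suppose that none of $j,j+15,\dots,j+15n$ is a reset. Then $w(3z_j)>\rho$. Since $(3/2)^{15}>300$, for $i=1,\dots,n$ we have
$$w(3z_{j+15i})>\tfrac43w(z_{j+15i}/100)\ge\tfrac43w(3z_{j+15(i-1)}).$$
So $w$ exceeds $(4/3)^n\rho=1$, a contradiction. Thus $j-j^*\le15n$ in Step 3, and $45n\delta\le\sqrt\delta$. $\square$

Step 4 has the following consequence for every $x\in S$:
$$\text{if a packet smaller than $x$ starts at position $y$, then }y<(1+\varepsilon(y))x.\tag{4.2}$$
In particular, the packets smaller than $x$ have total size less than $2.02x$.

### 4.2 A Single Round

The next lemma is a form of the assignment argument in [4, Lemma 4.4].

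**Lemma 4.3.** *Suppose that $\ell(Q^{\ge x})>2(\tau-x)$ for all $x\in S$ with $x\le\tau$. Then $v(Q)\ge v^*(\tau)$ for every valuation $v$.*

*Proof.* Let $P$ consist of stocked sizes, with $\ell(P)\le\tau$. View the elements of $Q$ as bins. Put the elements of $P$, from the largest one, into any bin with enough room.

Suppose that an element $x$ does not fit. Then each bin of size at least $x$ has free room less than $x$ and contains an element of size at least $x$, so it is more than half full. The placed elements sum to at most $\tau-x$. Hence $\ell(Q^{\ge x})\le2(\tau-x)$, a contradiction. So all of $P$ is placed, and $v(P)\le v(Q)$ by Definition 1. $\square$

**Lemma 4.4.** *Consider a round $t$ with $S\neq\emptyset$ and span $\tau\ge\min S$. Let $Q=Q_t$ and $p=\ell(Q)$. Then $p>2\tau$ and*
$$\sum_v\mu_v\,v(Q)+\rho\tau\ge\sum_v\mu_v\,v^*(\tau).$$

*Proof.* Write $\varepsilon=\varepsilon(p)$. We first show that $s\tau<p+p/(1+\varepsilon)$.

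In a full round, $p>sH-\ell_k>8\ell_k$ and $s\tau<p+5\ell_k$, which suffices. In a short round, the packet planned at position $p$ ends after position $s\tau$. It was not chosen by the fallback in Step 4, since it would then end before $2.02\min S<s\tau$. So its size is at most $p/(1+\varepsilon)$, which again suffices.

Since $\varepsilon^2\le4\delta$, we have
$$s(1+\varepsilon)-(2+\varepsilon)(2+\varepsilon-3\delta)=5\delta+2\delta\varepsilon-\varepsilon^2>0.$$
Together with $p\le s\tau$, this gives
$$2\tau<(2+\varepsilon-3\delta)\tau<p<4\tau.\tag{4.3}$$

If Lemma 4.3 applies, we are done. Otherwise some $x\in S$ with $x\le\tau$ has $\ell(Q^{\ge x})\le2(\tau-x)$. By (4.3), the packets of $Q$ smaller than $x$ then sum to more than $2x+(\varepsilon-3\delta)\tau$. Let the last of them have size $x'$ and start at position $p'$. By (4.2),
$$2x+(\varepsilon-3\delta)\tau<p'+x'<(2+\varepsilon(p'))x.\tag{4.4}$$
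Thus $\varepsilon(p')x>(\varepsilon-3\delta)\tau\ge0.97\sqrt\delta\,\tau$. This implies both $\varepsilon(p')>\varepsilon-3\delta$ and $x>0.48\tau$. From (4.2) and (4.4) we further obtain
$$0.48\tau<x<p'<1.02\tau,\qquad x'>2x-p'>0.98x>0.47\tau.$$

*There is a reset near $\tau$.* As $p>\frac32p'$, the interval $(p',p]$ contains some $z_j$. If no such $j$ were a reset, Step 3 would give $\varepsilon\ge\varepsilon(p')+3\delta$, which we have excluded. So there is a reset $j$ with $\tau/3<z_j<4\tau$, and
$$w(\tau)\le w(3z_j)\le\tfrac43w(z_j/100)+\rho\le\tfrac43w(\tau/25)+\rho.\tag{4.5}$$

*The algorithm has a surplus.* We claim that $v(Q)\ge\frac43\tau\,w_v(\tau/25)$ for every $v$. We may assume that some $u\in S$ with $u\le\tau/25$ attains $w_v(\tau/25)$. Every size $a$ has $v(a)\ge u\lfloor a/u\rfloor\cdot w_v(\tau/25)$.

The packets of $Q$ from position $p'$ on are larger than $0.47\tau$, so they satisfy $u\lfloor a/u\rfloor\ge a-u\ge0.9a$. Among the earlier packets, those smaller than $u$ sum to less than $2.02u<0.1\tau$, and the others satisfy $u\lfloor a/u\rfloor\ge a/2$. Therefore
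$$\sum_{a\in Q}u\lfloor a/u\rfloor\ge0.9(p-p')+\frac{p'-0.1\tau}2>(1.8-0.408-0.05)\tau>\frac43\tau,$$
which proves the claim.

Averaging the claim over $\mu$ and using (4.5), we get
$$\sum_v\mu_vv(Q)+\rho\tau\ge\tau w(\tau)\ge\sum_v\mu_vv^*(\tau).\qquad\square$$

### 4.3 Summing over Rounds

*Proof of Theorem 4.1.* Let $B=2sH$, so that $|X_v|\le B$. We first bound the counters.

If $S=\emptyset$ or $\tau<\min S$, then $v^*(\tau)=0$ and no counter increases. Otherwise Lemma 4.4 gives $\sum_v\mu_vX_v\le\rho\tau-\rho p\le-\rho\ell_1$. So Step 5 increases $\sum_vC_v^2$ by at most
$$-2\rho\ell_1\sum_vC_v+|\mathcal V|B^2 .$$
This is positive only if $\sum_vC_v<K$, where $K=|\mathcal V|B^2/(2\rho\ell_1)$. Hence every counter is always at most $C^*=(K^2+|\mathcal V|B^2)^{1/2}$.

Now define
$$D_v(t)=\sum_xv(x)d_x(t)-\rho\sum_{r\le t}\ell(Q_r).$$
In any round, $D_v$ increases by at most $B$. If $v$ is active, then by (4.1) the change of $D_v$ is at most $X_v$, and hence at most the change of $C_v$.

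Let $h(v)$ be the number of valuations that are pointwise at most $v$. We show by induction on $h(v)$ that $D_v(t)\le h(v)(C^*+2B)$ for all $t$.

If $v$ is active in all rounds $1,\dots,t$, then $D_v(t)\le C^*$. Otherwise let $r\le t$ be the last round in which $v$ is inactive. Some size $x$ that is not stocked in round $r$ has $v(x)>v^-(x)$. Let $v'$ be obtained by lowering $v(x)$ to $v^-(x)$, so that $h(v')<h(v)$. As $0<v(x)-v'(x)\le x$, inequality (2.1) gives $D_v(r-1)\le D_{v'}(r-1)+B$. Thus
$$D_v(t)\le D_v(r)+C^*\le D_{v'}(r-1)+2B+C^*,$$
which completes the induction.

For the identity valuation we obtain $L_{\rm OPT}\le(1+\rho)L_{\text{PG-BAL}}+|\mathcal V|(C^*+2B)$. $\square$

## 5 Lower Bounds

Throughout this section ALG is a deterministic algorithm, which may know the sizes and its speed. ADV is the schedule of the adversary. A *block* is the interval between two consecutive faults, the first one starting at time 0.

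At the start of a block no packet is running, and the adversary can compute what ALG will do if no further fault or release occurs. We call this the *continuation* of ALG, and we measure its time from the start of the block. An index $i$ is *late* if the continuation completes no packet of size at least $\ell_i$ by time $\ell_i$. An *$i$-block* is a block of length $\ell_i$ in which ADV completes one packet of size $\ell_i$.

### 5.1 Lower Bound of 4

**Theorem 5.1.** *No deterministic algorithm running at speed $s<4$ is 1-competitive. Moreover, the adversary can make the algorithm's queue unbounded while keeping at most $k$ packets in its own, where $k$ depends only on $s$.*

**Outline of the proof.** In [4], all packets are released at the start. The algorithm can then get far ahead on small packets, and the sizes must be well separated so that the adversary can catch up. We instead release a packet only to replace one that ADV has completed, as Fernández Anta et al. [2] do for two sizes. Then ADV never needs to catch up, and the sizes can be arbitrarily close. For close sizes, avoiding a late index amounts to online bidding. Each late index increases the algorithm's queue in the lexicographic order.

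**Adversary's strategy.** Choose $q>1$ with $\sigma=sq<4$, and let $m_0=2+\ln4/\ln(4/\sigma)$. Let $\ell_i=q^{i-1}$, where $k$ is large enough that $\ell_k\ge4^{m_0}$. At time 0, release one packet of each size. Then repeat the following steps.

- (A1) Choose a late index $i$ and create an $i$-block.
- (A2) At the fault that ends the block, release one packet of size $\ell_i$.

**Properties of the adversary's strategy.** At the start of each block, ADV has exactly one pending packet of each size. It remains to justify (A1). This is the folklore bidding bound (see [5]), which we prove in the form we need.

**Lemma 5.2.** *Every continuation has a late index.*

*Proof.* Suppose not. List the completed packets that are larger than all packets completed before them in the continuation. Their sizes are $a_1<\dots<a_m=\ell_k$. Let $W_j=a_1+\dots+a_j$ and $z_j=W_j/a_j$.

Index 1 is not late, so $a_1\le s$. For $j<m$, the packet $a_{j+1}$ is the first one of size at least $qa_j$, and so it is completed by time $qa_j$. Hence $W_{j+1}\le\sigma a_j$, that is, $a_{j+1}\le(\sigma-z_j)a_j$. In particular $z_j<\sigma$, and
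$$z_{j+1}=1+\frac{z_ja_j}{a_{j+1}}\ge\frac\sigma{\sigma-z_j}\ge\frac4\sigma z_j,$$
where we used $z_j(\sigma-z_j)\le\sigma^2/4$. Since $z_1=1$ and $z_j<4$ for all $j<m$, we get $m\le m_0$. Then $\ell_k=a_m<4^m\le4^{m_0}$, contrary to the choice of $k$. $\square$

**Analysis of the gains.** Let $n_i$ be the number of packets of size $\ell_i$ pending for ALG at the start of a block. In an $i$-block ALG completes no packet of size at least $\ell_i$, and then a packet of size $\ell_i$ is released. So $n_k,\dots,n_{i+1}$ stay the same and $n_i$ grows by one.

The vector $(n_k,\dots,n_1)$ thus increases lexicographically in every block, and it never repeats. Only finitely many vectors have $\sum_in_i\ell_i$ below a given bound, so this sum tends to infinity. If the instance ends after a block, then
$$L_{\rm ADV}-L_{\rm ALG}=\sum_in_i\ell_i-\sum_i\ell_i .$$
After sufficiently many blocks this exceeds any constant $A$. This proves Theorem 5.1. $\square$

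### 5.2 Lower Bound on the Competitive Ratio

**Theorem 5.3.** *There is an absolute constant $c$ such that, for $0<\delta\le1/2$, every deterministic algorithm at speed $s=4-\delta$ has competitive ratio at least $1+\exp(-c\ln(1/\delta)/\sqrt\delta)$.*

We replace the lexicographic order by a potential. Let
$$\theta=\delta/2,\qquad\sigma=4-\theta,\qquad q=\sqrt{\sigma/s},\qquad\alpha=24+\lceil\log_{3/2}(1/\theta)\rceil,\qquad\ell_i=q^{i-1}.$$

**Lemma 5.4.** *There is a $k$ with $\ln\ell_k=O(1/\sqrt\delta)$ such that every continuation has an index $i$ for which the sizes $a$ completed by time $\ell_i$ satisfy $\sum a^\alpha\le(\ell_i/q)^\alpha$.*

*Proof.* Suppose that a continuation has no such index. Let $a_1,a_2,\dots$ be the sizes of all its completed packets, in order. Put
$$W_j=a_1+\dots+a_j,\qquad b_j=(a_1^\alpha+\dots+a_j^\alpha)^{1/\alpha}.$$
The assumption for $i=1$ gives $1\le b_1\le s$. If $b_j\le\ell_k/q$, let $\ell_i$ be the smallest size that is at least $qb_j$. Then $\ell_i<q^2b_j$, and more than $j$ packets are completed by time $\ell_i$. Hence $W_{j+1}\le\sigma b_j$. The sequence therefore continues up to a first index $N$ with $b_N>\ell_k/q$.

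Fix $j<N$ and write
$$z=\frac{W_j}{b_j},\qquad r=\frac{a_{j+1}}{b_j},\qquad g=\frac{b_{j+1}}{b_j}=(1+r^\alpha)^{1/\alpha},\qquad z'=\frac{W_{j+1}}{b_{j+1}}=\frac{z+r}g .$$
We have $z\ge1$ and $z+r\le\sigma$, so $g<4$ and $z'<4$. Bernoulli's inequality gives $g\le1+r^\alpha/\alpha$ and $g\le r+r^{1-\alpha}/\alpha$. Let $f(z)=(z-2)^2+\theta\le5$. We claim that
$$\Delta:=g(z'-z)=r-z(g-1)\ge\frac{f(z)\ln g}{40}.\tag{5.1}$$

**Case (i): $r<1$.** Then $r\ge\alpha(g-1)$, so $\Delta\ge20(g-1)\ge20\ln g$.

**Case (ii): $1\le r<3/2$.** Then $g\le r+1/\alpha<e$ and $z\le4-r\le3$. Thus
$$\Delta\ge r-(4-r)(r-1)-3/\alpha=(r-2)^2-3/\alpha\ge1/8.$$

**Case (iii): $r\ge3/2$.** The choice of $\alpha$ gives $z(g-r)\le\theta/4$. Using $r\le\sigma-z$,
$$\Delta\ge z-(\sigma-z)(z-1)-\theta/4=f(z)+\theta(z-2)-\theta/4\ge f(z)/4,$$
because $\theta|z-2|\le f(z)/2$ and $\theta\le f(z)$.

In each case (5.1) follows. So $W_j/b_j$ increases within $[1,4)$, and each step has $\ln g\le160(z'-z)/f(z)$.

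Cut $[1,4)$ at the points $2+i\sqrt\theta$, $i\in\mathbb Z$. There are $O(1/\sqrt\theta)$ steps that move from one piece to another, and each has $\ln g<\ln4$. The steps within the pieces contribute to $\sum\ln g$ at most
$$2\sum_{i\ge0}\frac{160\sqrt\theta}{(i^2+1)\theta}=O(1/\sqrt\theta).$$
Hence $\ln(\ell_k/q)<\ln b_N\le c'/\sqrt\delta$ for an absolute constant $c'$. The least $k$ with $\ln(\ell_k/q)\ge c'/\sqrt\delta$ therefore satisfies the lemma. $\square$

*Proof of Theorem 5.3.* Use the strategy of Section 5.1, taking the index in (A1) from Lemma 5.4. In an $i$-block, the potential $\sum_jn_j\ell_j^\alpha$ grows by at least $(1-q^{-\alpha})\ell_i^\alpha\ge(1-1/q)\ell_i$. So after any number of blocks,
$$\sum_jn_j\ell_j\ge\kappa\,L_{\rm ADV},\qquad\text{where }\kappa=(1-1/q)\,\ell_k^{1-\alpha}.$$
Thus $L_{\rm ALG}\le(1-\kappa)L_{\rm ADV}+\sum_j\ell_j$. As $L_{\rm ADV}$ is unbounded, the ratio is at least $1+\kappa$. The theorem follows from $1-1/q=\Theta(\delta)$, $\alpha=O(\ln(1/\delta))$ and $\ln\ell_k=O(1/\sqrt\delta)$. $\square$

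### 5.3 Lower Bound with Simultaneous Releases

**Theorem 5.5.** *No deterministic algorithm running at speed $s<3$ is 1-competitive, even on instances in which every packet is released at time 0.*

We follow [4, Theorem 5.2] in using rapidly decreasing numbers of packets and in finishing the small packets last. The new ingredients are a non-geometric sequence of sizes and the use of late indices also while the small packets are being finished.

**Adversary's strategy.** Fix $\sigma$ with $s<\sigma<3$. Let $\ell_1=1$ and $W_i=\ell_1+\dots+\ell_i$, with $W_0=0$. As long as $W_i<\sigma\ell_i$, define
$$\ell_{i+1}=\sigma\ell_i-W_{i-1}>\ell_i .$$
Let $k$ be the first index with $W_k\ge\sigma\ell_k$. To see that it exists, put $u_i=W_{i-1}/\ell_i$. The construction continues only while $u_i<\sigma-1$, and then
$$u_{i+1}-u_i=\frac{u_i^2-(\sigma-1)u_i+1}{\sigma-u_i}\ge\frac{1-(\sigma-1)^2/4}\sigma>0 .$$

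Given the additive constant $A$, release $N_i$ packets of size $\ell_i$ at time 0, where
$$N_i\ell_i>A+s\sum_{j>i}N_j\ell_j .$$
Let $m$ be the least index such that ADV has no pending packet of size $\ell_m$, and let $m=k+1$ if there is none. In each block, apply the first case that holds.

- (B1) If $m=1$, end the instance.
- (B2) If some $i<m$ is late, create an $i$-block.
- (B3) Otherwise create an $(m-1)$-block.

The process ends, since ADV completes a packet in every block.

**Lemma 5.6.** *If none of $1,\dots,j$ is late, then $j<k$, and the continuation completes no packet of size at least $\ell_{j+1}$ by time $\ell_j$.*

*Proof.* We show by induction on $i\le j$ that $i<k$ and that the first completed packet of size at least $\ell_i$ has size exactly $\ell_i$. By the induction hypothesis, this packet is preceded by packets of sizes $\ell_1,\dots,\ell_{i-1}$. It is completed by time $\ell_i$, so its size is less than $\sigma\ell_i-W_{i-1}$. For $i=k$ this bound is at most $\ell_k$, which is impossible. For $i<k$ it equals $\ell_{i+1}$, which gives the claim.

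A packet of size at least $\ell_{j+1}$ thus cannot end before time $(W_j+\ell_{j+1})/s>\ell_j$. $\square$

**Analysis of the gains.** By Lemma 5.6, case (B3) occurs only if $m\le k$. Moreover, when $m\le k$, ALG completes no packet of size at least $\ell_m$ in either (B2) or (B3).

Let $D_i$ be the profit of ADV minus the profit of ALG so far, both counted on sizes at least $\ell_i$. We show that $D_m>A$ whenever $m\le k$. A block does not change $D_m$ for the value of $m$ at its start. So it suffices to consider a block that lowers $m$ to some $i$.

If $i+1=m\le k$, then ADV has completed all packets of size $\ell_i$, and $D_i\ge D_m>A$.

Otherwise $i+1<m$ or $i=k$. In both situations, every $j$-block so far with $j\le i$ came from (B2), and ALG completed no packet of size at least $\ell_i$ in it. The other blocks have total length at most $\sum_{j>i}N_j\ell_j$. Hence
$$D_i\ge N_i\ell_i-s\sum_{j>i}N_j\ell_j>A.$$

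At the end $m=1$, so $L_{\rm ADV}-L_{\rm ALG}=D_1>A$. This proves Theorem 5.5. $\square$
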